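\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=1.03in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\O}{\mathrm{O}}

\title{A Short Proof for Optimal Composition Orderings\\ of Monotone Linear Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Kawase, Makino, and Seimi: for $n$ monotone nondecreasing linear functions, the maximum total and partial composition ordering problems can be solved in $\O(n\log n)$ time.
The difficult step is to show that an optimal total composition occurs among the cyclic shifts of one sorted sequence.
We prove this by an induction that moves a single function and uses only the linearity of a $2\times 2$ determinant.
The partial problem is settled by one exchange of neighbors.
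Neither argument separates the slopes above one from those below one.
\end{abstract}

\section{Introduction}
In this paper, we revisit the {\em optimal composition ordering problems} of Kawase, Makino, and Seimi~\cite{kawase}.
We are given linear functions $f_i(x)=a_ix+b_i$ with $a_i\ge 0$ for $i\in[n]=\{1,\dots,n\}$, and an initial value $c\in\mathbb{R}$.
The {\em maximum total} composition ordering problem asks for a permutation $\sigma$ of $[n]$ for which $f_{\sigma(n)}\circ\dots\circ f_{\sigma(1)}(c)$ is as large as possible.
In the {\em maximum partial} composition ordering problem, functions may be left unused: we choose both $\sigma$ and $k\in\{0,\dots,n\}$, and the objective is $f_{\sigma(k)}\circ\dots\circ f_{\sigma(1)}(c)$.

For example, let $f_1(x)=x/2$, $f_2(x)=3x+1$, $f_3(x)=2x-3$, and $c=2$.
The best total composition is $f_1\circ f_3\circ f_2(c)=11/2$, and the best partial one is $f_3\circ f_2(c)=11$.
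When only two of these functions are composed, it is strictly better to apply $f_1$ before $f_2$, $f_2$ before $f_3$, and $f_3$ before $f_1$.
Such cycles of pairwise preferences are the source of the difficulty.

\subsection*{Time-dependent scheduling}
If a job started at time $x$ ends at time $f_i(x)$, then the makespan of a single machine schedule is a total composition.
Minimizing it is equivalent to maximizing the composition of the functions $-f_i(-x)$ at $-c$.
The linear deterioration model ($a_i>1$, $b_i>0$) was solved in \cite{gawiejnowicz,gupta,tanaev,wajs}, and the linear shortening model ($0<a_i<1$, $b_i>0$) by Ho, Leung, and Wei~\cite{ho}.
In each model the pairwise preferences are transitive, so the classical exchange of adjacent jobs, as in Smith~\cite{smith}, reduces the problem to sorting.

\subsection*{Earlier proofs for monotone linear functions}
We know of two proofs that cover all nonnegative slopes.

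Kawase, Makino, and Seimi~\cite{kawase} list the functions of slope less than one before the others, and sort each group by fixed points.
They show that this order solves the partial problem, by comparing the functions $\max\{f_i(x),x\}$ in fourteen cases.
For the total problem, they show that one of its cyclic shifts is optimal.
This takes a chain of eight lemmas, which includes a seven-part statement on the fixed point of a composite and four inequalities for compositions of three or four functions.

Kubo, Makino, and Sakamoto~\cite{kubo} represent $ax+b$ by the vector $(b,1-a)$, and observe that the order of \cite{kawase} is an order by polar angle.
They obtain more than the algorithm for the total problem: they characterize all optimal permutations, and relate them to local optima under exchanges of adjacent blocks.
Their key lemma states that, outside a degenerate case, every local optimum is cyclically sorted by angle.
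Its proof rests on four further lemmas and follows the angles of composites of blocks around the circle.

\subsection*{Main results obtained in this paper}
We give a new, self-contained proof of the main theorem of \cite{kawase}.
Running times count arithmetic operations and comparisons.

\begin{theorem}[{\cite[Theorem 1]{kawase}}]\label{theorem:main}
Let $f_i(x)=a_ix+b_i$ with $a_i\ge 0$ for $i\in[n]$, and let $c\in\mathbb{R}$.
Then an optimal partial composition and an optimal total composition can each be found in $\O(n\log n)$ time.
\end{theorem}

The algorithms, and the forms of the optimal solutions in Lemmas \ref{lemma:partial} and \ref{lemma:total}, are due to \cite{kawase}.
We take from \cite{kubo} the vector representation (up to a reflection), the identities in Lemma~\ref{lemma:identities}, and the exchange of adjacent blocks as the basic move.
A reduction from nonnegative to positive slopes also appears there.

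Our contribution is the proofs of Lemmas \ref{lemma:partial} and \ref{lemma:total}.
For the total problem, we sort all but the first function of an optimal solution by induction, and then move the first function to its place in the cyclic order.
The gain from this move is a positive combination of two determinants, both of which are nonnegative by optimality.
Thus we never have to locate the angle or the fixed point of a composite, which is the main work in both earlier proofs.

\subsection*{The organization of the paper}
Section~\ref{sec:properties} defines the sorted order and computes the effect of an exchange.
Sections \ref{sec:partial} and \ref{sec:total}, which are independent of each other, prove the partial and the total part of Theorem~\ref{theorem:main}.

\section{Properties of Linear Function Composition}\label{sec:properties}
For a linear function $f(x)=ax+b$, let
\[
v(f)=(b,\,a-1),\qquad\text{so that}\qquad f(x)-x=v(f)\cdot(1,x).
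\]
If $f$ is not the identity, let $\theta(f)\in(-\pi,\pi]$ be the polar angle of $v(f)$.
For two linear functions $f$ and $g$, we write
\[
[f,g]=\det\bigl(v(f),v(g)\bigr)=-[g,f].
\]
If neither is the identity, then $[f,g]$ has the sign of $\sin(\theta(g)-\theta(f))$.

\begin{lemma}\label{lemma:identities}
Let $f(x)=ax+b$ and $g(x)=a'x+b'$. Then
\[
v(g\circ f)=v(g)+a'\,v(f)
\qquad\text{and}\qquad
g\circ f(x)-f\circ g(x)=[f,g]\quad(\forall x).
\]
\end{lemma}
\begin{proof}
Both sides of the first equation are $(a'b+b',\,a'a-1)$, and both sides of the second are $b(a'-1)-(a-1)b'$.
\end{proof}

We write a solution as a sequence $(g_1,\dots,g_k)$ of input functions, in the order in which they are applied.
Its {\em composite} is $g_k\circ\dots\circ g_1$, and its {\em value} is the composite evaluated at $c$.
A {\em block} is a run of consecutive terms.
The composite of the empty sequence is the identity.

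\begin{lemma}\label{lemma:exchange}
Suppose that, in a sequence of monotone nondecreasing linear functions, a block with composite $f$ is immediately followed by a block with composite $g$.
\begin{enumerate}
\item[$(a)$] If $[f,g]\le 0$, then exchanging the two blocks does not decrease the value.
\item[$(b)$] If the sequence is optimal and all slopes are positive, then $[f,g]\ge 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:identities}, the exchange subtracts $\lambda[f,g]$ from the value, where $\lambda$ is the product of the slopes of the terms after the two blocks.
We have $\lambda\ge 0$ in $(a)$ and $\lambda>0$ in $(b)$.
\end{proof}

Identity functions affect no value, so we delete them from the input.
We relabel the remaining functions, breaking ties arbitrarily, so that
\begin{equation}\label{eq:sorted}
\theta(f_1)\le\theta(f_2)\le\dots\le\theta(f_n).
\end{equation}
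This takes $\O(n\log n)$ time, and no angle has to be computed.
Indeed, the classes $\{a<1\}$, $\{a=1,\,b>0\}$, $\{a>1\}$, and $\{a=1,\,b<0\}$ appear in this order, and within the first and the third, $\theta$ increases with $-\cot\theta=b/(1-a)$.
From now on we assume \eqref{eq:sorted}.

\section{Maximum Partial Composition Ordering Problem}\label{sec:partial}
In this section, we prove the partial part of Theorem~\ref{theorem:main} by means of the following lemma.

\begin{lemma}\label{lemma:partial}
Some subsequence of $(f_1,\dots,f_n)$ is optimal for the maximum partial composition ordering problem.
\end{lemma}

We first derive the algorithm, and then prove the lemma.

\subsection{Algorithm for Partial Composition}
Let $z_0=c$ and $z_i=\max\{z_{i-1},f_i(z_{i-1})\}$ for $i\in[n]$.
Since each $f_i$ is nondecreasing, induction shows that $z_i$ is the largest value of a subsequence of $(f_1,\dots,f_i)$.
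By Lemma~\ref{lemma:partial}, the optimal value is $z_n$, and it is attained by the subsequence of those $f_i$ with $z_i>z_{i-1}$.
This takes $\O(n)$ time after sorting.

\subsection{The proof of Lemma \ref{lemma:partial}}
Among the shortest optimal sequences, choose one whose indices have the fewest inversions.
Every term strictly increases the number to which it is applied.
Otherwise, by the monotonicity of the later terms, deleting it would give a shorter optimal sequence.

Suppose that $f_j$ is immediately followed by $f_i$ with $i<j$.
Let $x$ be the number to which $f_j$ is applied, and let $y=f_j(x)>x$. Then
\[
f_j(y)\ge f_j(x)=y\qquad\text{and}\qquad f_i(y)>y,
\]
so both $v(f_j)$ and $v(f_i)$ have a nonnegative inner product with $(1,y)$.
Their angles therefore lie in $[\varphi-\pi/2,\,\varphi+\pi/2]\subseteq(-\pi,\pi)$, where $\varphi=\arctan y$.
Together with \eqref{eq:sorted}, this gives $0\le\theta(f_j)-\theta(f_i)\le\pi$, and hence $[f_j,f_i]\le 0$.
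By Lemma~\ref{lemma:exchange}\,$(a)$, exchanging the two terms gives an optimal sequence of the same length with fewer inversions, a contradiction.
Thus the indices increase. \qed

\section{Maximum Total Composition Ordering Problem}\label{sec:total}
In this section, we prove the total part of Theorem~\ref{theorem:main}.
The {\em cyclic shifts} of $(f_1,\dots,f_n)$ are the sequences $(f_{t+1},\dots,f_n,f_1,\dots,f_t)$ for $0\le t<n$.

\begin{lemma}\label{lemma:total}
Some cyclic shift of $(f_1,\dots,f_n)$ is optimal for the maximum total composition ordering problem.
\end{lemma}

Again we begin with the algorithm.

\subsection{Algorithm for Total Composition}
Let $p_t=f_t\circ\dots\circ f_1$ and $s_t=f_n\circ\dots\circ f_{t+1}$, where $p_0$ and $s_n$ are the identity.
The recurrences $p_t=f_t\circ p_{t-1}$ and $s_{t-1}=s_t\circ f_t$ give the coefficients of all these linear functions in $\O(n)$ time.
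The $t$th cyclic shift has value $p_t(s_t(c))$, and the best of these $n$ shifts is optimal by Lemma~\ref{lemma:total}.
This also takes $\O(n)$ time after sorting.

\subsection{The proof of Lemma \ref{lemma:total}}
Call an instance {\em generic} if all slopes are positive and the vectors $v(f_i)$ are pairwise linearly independent.
We prove the lemma for generic instances by induction on $n$, and then take a limit.

For $n\le 2$, every ordering is a cyclic shift.
Let $n\ge 3$, and let $(f,g_1,\dots,g_{n-1})$ be an optimal sequence.
By the induction hypothesis with initial value $f(c)$, we may assume that $(g_1,\dots,g_{n-1})$ is a cyclic shift of the sorted sequence of the functions other than $f$.
The directions of $v(g_1),\dots,v(g_{n-1})$ then cut the unit circle into $n-1$ arcs, in counterclockwise order.
If the direction of $v(f)$ lies on the arc from $v(g_{n-1})$ to $v(g_1)$, then our sequence is already a cyclic shift of $(f_1,\dots,f_n)$.
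Otherwise, it lies on the arc from $v(g_j)$ to $v(g_{j+1})$ for some $j\in[n-2]$, and
\begin{equation}\label{eq:moved}
(g_1,\dots,g_j,\,f,\,g_{j+1},\dots,g_{n-1})
\end{equation}
is a cyclic shift of $(f_1,\dots,f_n)$. We show that it is optimal.

Let $h=g_j\circ\dots\circ g_1$ and $h'=g_{j-1}\circ\dots\circ g_1$, where $h'$ is the identity if $j=1$.
Lemma~\ref{lemma:exchange}\,$(b)$, applied to $(f,g_1,\dots,g_{n-1})$, gives
\[
[g_j,g_{j+1}]\ge 0,\qquad [h',g_j]\ge 0,\qquad [h,g_{j+1}]\ge 0.
\]
By the first inequality and linear independence, the arc from $v(g_j)$ to $v(g_{j+1})$ is shorter than $\pi$.
Hence $v(f)=\alpha\,v(g_j)+\beta\,v(g_{j+1})$ for some $\alpha,\beta>0$.
By Lemma~\ref{lemma:identities}, we have $v(h)=v(g_j)+a\,v(h')$, where $a>0$ is the slope of $g_j$, and so $[h,g_j]=a\,[h',g_j]$.
Therefore
\[
[h,f]=\alpha\,[h,g_j]+\beta\,[h,g_{j+1}]=\alpha a\,[h',g_j]+\beta\,[h,g_{j+1}]\ge 0.
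\]
Thus $[f,h]\le 0$, and by Lemma~\ref{lemma:exchange}\,$(a)$, exchanging $f$ with the block $(g_1,\dots,g_j)$ does not decrease the value.
This shows that \eqref{eq:moved} is optimal, and completes the induction.

Finally, consider an arbitrary instance satisfying \eqref{eq:sorted}.
For $0<\varepsilon<1$, let $f_i^{\varepsilon}$ be the linear function whose vector is $(1-\varepsilon)v(f_i)$ rotated clockwise by $(n-i)\varepsilon^2$.
For all sufficiently small $\varepsilon$, the new slopes $(1-\varepsilon)a_i+\varepsilon+\O(\varepsilon^2)$ are positive, and the new angles $\theta(f_i)-(n-i)\varepsilon^2$ lie in $(-\pi,\pi]$, increase strictly with $i$, and never differ by exactly $\pi$.
Hence $(f_1^{\varepsilon},\dots,f_n^{\varepsilon})$ is sorted and generic, and its maximum value over the cyclic shifts equals its maximum value over all orderings.
Each of these maxima is taken over finitely many polynomials in the coefficients, and so is continuous in them.
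Letting $\varepsilon\to 0$ gives the same equality for $(f_1,\dots,f_n)$. \qed

\medskip
This completes the proof of Theorem~\ref{theorem:main}.

\end{document}
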